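\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,parskip,lmodern}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\bfE}{\mathbf{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\lc}{\lambda_{\mathsf{c}}}
\newcommand{\vol}{\mathsf{vol}}

\title{\scshape A short proof of the phase transition for contact processes on one-dimensional networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Jahnel, L\"uchtrath and M\"onch showed that the contact process has a non-trivial phase transition on every connected, stationary and ergodic random graph on $\Z$ with finite mean degree and finitely many edges passing over the origin. We give a short elementary proof of this theorem. A race between exponential clocks and the gambler's ruin bound show that, on any locally finite graph, an infection of rate $\lambda\le1$ reaches distance $r$ with probability at most $\lambda^r4^{\vol(r)}$, where $\vol(r)$ is the total degree of the vertices at distance less than $r$. For the graphs in question, the ergodic theorem gives $\liminf_r\vol(r)/r<\infty$, and extinction for small $\lambda$ follows. The argument needs no block decomposition, no Palm measure and no theory of random walks in random environment. It also gives an explicit lower bound on the critical rate.

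\smallskip
\noindent{\footnotesize\textbf{AMS-MSC 2020}: 60K35 (primary); 05C82 (secondary)}
\end{abstract}

\section{Background and motivation}
This note concerns the extinction of the contact process on graphs with unbounded degrees. We first fix notation and recall what is known.

\subsection{Survival and extinction}\label{sec:def}
Let $G$ be an infinite, connected and locally finite graph with root $o$. Attach independent Poisson clocks to $G$, one of rate $1$ to each vertex and one of rate $\lambda>0$ to each edge. When the clock of a vertex rings, that vertex becomes healthy. When the clock of an edge rings and one endpoint is infected, the other becomes infected too. Initially only $o$ is infected. The set $\xi_t$ of vertices infected at time $t$ is the \emph{contact process} of Harris~\cite{Harris}. Writing $\P_\lambda$ for the law of the clocks, the \emph{critical infection rate} is
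\[
\lc(G):=\inf\{\lambda>0\colon\P_\lambda(\xi\text{ survives})>0\},
\]
where survival means that $\xi_t\neq\emptyset$ for all $t$. The phase transition is \emph{non-trivial} if $0<\lc(G)<\infty$.

It is standard that $\lc(G)$ does not depend on the root and cannot decrease when $G$ is replaced by a subgraph, see~\cite{LiggettBook}. The critical rate of the half-line $\N_0$ is finite~\cite{Harris,DG}, and $G$ contains a half-line, so $\lc(G)<\infty$. The issue is therefore whether $\lc(G)>0$.

\subsection{Earlier work on random graphs}
Vertices of large degree retain the infection for a long time and can force $\lc=0$. For instance, an infinite supercritical Galton--Watson tree has $\lc>0$ only if the offspring law has an exponential tail~\cite{HD}, and this condition is also sufficient~\cite{BNNS}. M\'enard and Singh~\cite{MS} proved $\lc>0$ for random geometric graphs and Delaunay triangulations by means of cumulative merging. Can~\cite{Can} applied their method to long-range percolation on $\Z$, in which $x$ and $y$ are joined independently with probability $|x-y|^{-\delta}$. He obtained $\lc>0$ for $\delta>102$ and conjectured the same for all $\delta>2$.

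Jahnel, L\"uchtrath and M\"onch~\cite{JLM} derived this conjecture from a general theorem, restated as Theorem~\ref{thm:main} below. They condition on a cut point at the origin and split the graph into a stationary sequence of blocks. Starting from Kac's lemma, they show that the numbers of vertices and edges in a block are integrable. Several auxiliary processes then lead from the infection on a half-line to a random walk in random environment, which is recurrent by a theorem of Ledrappier. A further step covers cuts that consist of more than one edge.

Gomes, Hil\'ario, de Lima and Mountford~\cite{GHLM} settled Can's conjecture independently. Their proof treats long-range percolation only. It combines moment bounds for the blocks with a Peierls argument and crossing estimates for percolation on randomly stretched lattices.

\subsection{Our contribution}
We prove the theorem of~\cite{JLM} in full by following the \emph{graph distance} from the root to the farthest infected vertex. On any graph this radius grows by at most one at a time, so there are no blocks to construct and all directions are handled at once. The result is a bound for a fixed graph that depends only on the total degree of a ball. We never need to know the distribution of an individual sphere, and the randomness of the graph enters only at the end, through two ergodic averages. For the positivity of $\lc$, the only theorems we use are the strong Markov property, optional stopping and Birkhoff's ergodic theorem.

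Several ingredients have precedents. Comparing the front of the infection with a nearest-neighbour walk is the idea behind~\cite{JLM}; for contact processes on $\Z$ with random rates it goes back at least to Liggett~\cite{Liggett91}. Events on which a whole region recovers while its edges stay silent appear in both~\cite{JLM} and~\cite{GHLM}, as do cuts crossed only by short edges. Bounding graph distances from below by counting cuts is familiar from long-range percolation~\cite{BB}. What we add is the use of spheres and the resulting volume criterion, Theorem~\ref{thm:linear}.

\paragraph{Paper overview.} Section~\ref{sec:results} states the results and discusses two examples. Section~\ref{sec:proofs} contains the proofs; that of the main theorem is entirely in Section~\ref{sec:mainproof}.

\section{Main results and discussion}\label{sec:results}
Let $\G$ be a connected random graph with vertex set $\Z$, root $0$ and law $\bfP$. An edge $\{x,y\}$ with $x<y$ has \emph{length} $y-x$, and it lies \emph{above} the \emph{link} $\ell_z=\{z-1,z\}$ if $x<z\le y$. The hypotheses of~\cite{JLM} are the following.
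\begin{description}
\item[(A.1)] The shift $x\mapsto x+1$ preserves $\bfP$ and is ergodic.
\item[(A.2)] The mean degree $\Delta:=\bfE[\deg(0)]$ is finite.
\item[(A.3)] The number $\mathsf e$ of edges above $\ell_0$ is almost surely finite.
\end{description}
By (A.3), we can fix an integer $L\ge1$ such that
\begin{equation}\label{eq:p}
p:=\bfP(\text{no edge above $\ell_0$ is longer than $L$})>0.
\end{equation}
Apart from the explicit bound, the next statement is \cite[Theorem~2.2]{JLM}.

\begin{theorem}[Non-triviality of the phase transition]\label{thm:main}
Under (A.1)--(A.3), there is a constant $\lc\in(0,\infty)$ such that $\lc(\G)=\lc$ $\bfP$-almost surely. Moreover, $\lc\ge16^{-\Delta L/p}$.
\end{theorem}

\begin{remark}
Connectedness is also the standing convention in~\cite{JLM}. It is irrelevant for positivity, since adding all nearest-neighbour edges preserves (A.1)--(A.3) and can only help the infection.
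\end{remark}

We deduce Theorem~\ref{thm:main} from a deterministic criterion. For a rooted graph $(G,o)$, let $S_k$ be the set of vertices at graph distance $k$ from $o$, and put
\[
n_k:=|S_k|,\qquad m_k:=\sum_{x\in S_k}\deg(x),\qquad\vol(r):=m_0+\dots+m_{r-1}.
\]

\begin{theorem}[Extinction under linear volume growth]\label{thm:linear}
Let $(G,o)$ be infinite, connected and locally finite. If $v:=\liminf_{r\to\infty}\vol(r)/r$ is finite, then $\lc(G)\ge4^{-v}$.
\end{theorem}

\subsection{Extinction in specific models}
\paragraph{Long-range percolation.} Join each pair $x\ne y$ independently with probability $\varphi(|x-y|)$, where $\varphi(1)=1$ and $\sum_kk\varphi(k)<\infty$. The latter sum equals $\bfE[\mathsf e]$, and (A.1)--(A.3) hold with $\Delta=2\sum_k\varphi(k)$. If $L$ satisfies $\sum_{k>L}k\varphi(k)\le1/2$, then $p\ge1/2$ by a union bound. Hence $\lc\ge256^{-\Delta L}$, which is a quantitative form of Can's conjecture.

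\paragraph{A line of cliques.} Let $K,K_0,K_1,\dots$ be i.i.d.\ positive integers. Attach to each vertex $i$ of the half-line $\N_0$ a clique consisting of $i$ and $K_i-1$ new vertices. In \cite[Remark~3.7]{JLM} it is noted that $\lc>0$ if $\bfE[K^2]<\infty$, and survival at every rate is predicted otherwise. Our estimate shows that a weaker moment already gives extinction, so the prediction fails, for example, when $\bfP(K=k)$ is proportional to $k^{-3}$.

\begin{theorem}[Extinction on a line of cliques]\label{thm:cliques}
If $\bfE[K\log K]<\infty$, then the line of cliques almost surely has a positive critical rate.
\end{theorem}

\section{Proofs}\label{sec:proofs}
\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:linear}}\label{sec:mainproof}
Everything we need about the dynamics is contained in one estimate.

\begin{prop}\label{prop:reach}
Let $(G,o)$ be infinite, connected and locally finite, let $\lambda>0$, and set
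\[
\rho_k:=\prod_{j=1}^{n_k}\Big(1+\frac{\lambda m_k}{j}\Big)-1>0,\qquad k\ge0.
\]
Then, for every $r\ge1$,
\[
\P_\lambda(\xi\text{ survives})\le\P_\lambda(\xi\text{ reaches }S_r)\le\rho_0\cdots\rho_{r-1}.
\]
\end{prop}

\begin{proof}
The \emph{radius} of $\xi_t$ is the largest $k$ with $\xi_t\cap S_k\ne\emptyset$, or $-1$ if $\xi_t=\emptyset$. It can increase only by one at a time. Stop the process when the radius equals $-1$ or $r$. This happens in finite time almost surely, because until then $\xi$ moves among finitely many states, from each of which it can reach $\emptyset$. The first inequality follows.

Let $R_0=0,R_1,R_2,\dots$ be the successive values of the radius, kept constant after stopping. Let $\mathcal F_i$ be the history of the clocks up to the $i$-th change of the radius, or up to stopping if that comes first.

Suppose that $R_i=k\in\{0,\dots,r-1\}$. From the time of the $i$-th change on, consider the event that \emph{every vertex clock in $S_k$ rings before any clock of an edge meeting $S_k$}. There are at most $m_k$ such edges. While $j$ of the vertex clocks have yet to ring, one of these $j$ beats the edge clocks with probability at least $j/(j+\lambda m_k)$. By the strong Markov property, the probability of the event given $\mathcal F_i$ is therefore at least
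\[
\prod_{j=1}^{n_k}\frac{j}{j+\lambda m_k}=\frac1{1+\rho_k}.
\]
On this event, all of $S_k$ becomes healthy before the infection can enter $S_{k+1}$, so $R_{i+1}\le k-1$. In any case, $R_{i+1}\le k+1$.

We conclude as in the gambler's ruin problem. Define an increasing function $f$ by $f(-1)=0$, $f(0)=1$ and
\[
f(k+1)-f(k)=\frac{f(k)-f(k-1)}{\rho_k}=\frac1{\rho_0\cdots\rho_k},\qquad k\ge0.
\]
On $\{R_i=k\}$ with $0\le k<r$, we then have
\[
\E_\lambda[f(R_{i+1})\mid\mathcal F_i]\le\frac{f(k-1)+\rho_kf(k+1)}{1+\rho_k}=f(k).
\]
Thus $(f(R_i))_{i\ge0}$ is a bounded supermartingale, and optional stopping gives $f(r)\,\P_\lambda(\xi\text{ reaches }S_r)\le f(0)=1$. Since $f(r)\ge(\rho_0\cdots\rho_{r-1})^{-1}$, the second inequality follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
As a polynomial in $\lambda$, the number $\rho_k$ has non-negative coefficients and no constant term. Also $n_k\le m_k$, since no vertex is isolated. Hence, for $\lambda\le1$,
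\begin{equation}\label{eq:rho}
\rho_k\le\lambda\prod_{j=1}^{n_k}\Big(1+\frac{m_k}{j}\Big)=\lambda\binom{n_k+m_k}{n_k}\le\lambda\,2^{n_k+m_k}\le\lambda\,4^{m_k}.
\end{equation}
Proposition~\ref{prop:reach} now gives $\P_\lambda(\xi\text{ survives})\le\lambda^r4^{\vol(r)}$ for all $r\ge1$. If $\lambda<4^{-v}$, the right-hand side tends to zero along a subsequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
As recalled in Section~\ref{sec:def}, $\lc(\G)$ is finite and does not depend on the root. It is thus shift invariant, and almost surely constant by (A.1). By Theorem~\ref{thm:linear}, it remains to show that $v\le2\Delta L/p$ almost surely.

Call a link \emph{good} if no edge above it is longer than $L$. Every edge lies above at most $L$ good links: an edge longer than $L$ lies above none, and any other edge lies above at most $L$ links altogether.

Let $r_n$ be the graph distance from $0$ to $\{x\in\Z\colon|x|\ge n\}$. A path from $0$ to this set passes above all of $\ell_1,\dots,\ell_n$ or above all of $\ell_{-n+1},\dots,\ell_0$. By Birkhoff's ergodic theorem and~\eqref{eq:p}, almost surely each of these two lists contains $(p+o(1))n$ good links. Therefore
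\[
r_n\ge(p+o(1))\,n/L,
\]
and in particular $r_n\to\infty$. All vertices at graph distance less than $r_n$ from $0$ lie in $(-n,n)$. So the ergodic theorem and (A.2) give, almost surely,
\[
\vol(r_n)\le\sum_{|x|<n}\deg(x)=(2\Delta+o(1))\,n.
\]
Dividing, we obtain $v\le\liminf_n\vol(r_n)/r_n\le2\Delta L/p$.
\end{proof}

\subsection{Analysis of the line of cliques}
\begin{proof}[Proof of Theorem~\ref{thm:cliques}]
Root the graph at $0$. For $k\ge1$, the sphere $S_k$ consists of the vertex $k$ and the $K_{k-1}-1$ new vertices attached to $k-1$. Hence $n_k=K_{k-1}$ and $m_k=(K_{k-1}-1)^2+K_k+1$, so that
\[
1+\frac{m_k}{j}\le K_{k-1}^2\Big(1+\frac{K_k+1}{j}\Big),\qquad j\ge1.
\]
For $\lambda\le1$, arguing as in~\eqref{eq:rho} gives $\rho_k\le\lambda\,K_{k-1}^{2K_{k-1}}\,2^{K_{k-1}+K_k+1}$. By the strong law of large numbers, almost surely
\[
\limsup_{r\to\infty}\frac1r\log(\rho_0\cdots\rho_{r-1})\le\log\lambda+2\,\bfE[K\log K]+(2\,\bfE[K]+1)\log2.
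\]
The right-hand side is negative for small $\lambda>0$, and Proposition~\ref{prop:reach} then rules out survival.
\end{proof}

\end{document}
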